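\documentclass[twocolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Nonlinear Growth of Local Instabilities in a Bose-Einstein Condensate with Attractive Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the decay of a large Bose-Einstein condensate with attractive interactions from the full many-body dynamics, without linearization and without an upper limit on the volume. For a dilute gas with a fixed lattice cutoff, we prove that all local correlation functions converge to those of one nonlinear classical field, which grows out of a monochromatic random wave. The depleted fraction becomes a function of its Bogoliubov value $z$ alone, equal to $z+(\ln3-1+\pi/\sqrt3)z^2+\dots$ for a fine lattice. This determines the depletion time including its constant term, and shows that the center of a large cloud is depleted before global collapse compresses it.
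\end{abstract}

\pacs{03.75.Kk, 03.65.Sq}
\maketitle

The decay of a large Bose-Einstein condensate with attractive interactions is understood analytically only while almost none of it has decayed. Following the collapse experiments in $^{85}$Rb \cite{Donl01}, Yurovsky predicted that a homogeneous condensate evaporates into pairs of atoms with opposite momenta \cite{Yuro02}. Chin, Vogels and Ketterle observed this amplification in sodium, and inferred from a comparison of time scales that it is the main decay channel of large clouds \cite{Chin03}. Later experiments followed the instability into solitons and detected the entanglement of the pairs \cite{Nguy17,Chen21,Tamu26}. However, the decay law of Ref.~\cite{Yuro02} is linearized and assumes negligible depletion. The nonlinear stage has been studied mainly by approximate numerical methods \cite{Wust07,Kovt22}.

On semiclassical grounds, an unstable mean field is expected to fail after a time logarithmic in the atom number \cite{Vard01,Han16}. Rigorous results do not reach this regime in a large system. The derivation of Bogoliubov dynamics in Ref.~\cite{Petr20} requires the volume to be small compared with a power of the density. Recent work removes the restriction on the volume for the mean field itself, but for repulsive interactions and bounded times \cite{Ferr26}. In this paper, we follow an attractive lattice gas of arbitrarily large volume through the logarithmic delay and into the regime where a finite fraction of the atoms has left the condensate. To our knowledge, this is the first controlled solution of that problem.

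We first bound the growth of local fluctuations using an exact phase space equation, and then show that the nonlinear stage has a unique dilute limit. The picture of linear amplification followed by deterministic nonlinear motion goes back to Suzuki \cite{Suzu77}, and has been made rigorous for the classical, dissipative Allen-Cahn equation \cite{Hair23}. Here the dynamics is unitary and the noise is quantum mechanical. We finish by calculating the first nonlinear correction to the decay law and comparing the depletion time with that of global collapse.

A contact attraction in three dimensions requires a cutoff. We use a periodic cubic lattice with $L^3$ sites and a spacing $\ell$ \cite{Mora03}. Let $n_0$ be the density, $a<0$ the scattering length in the Born approximation, $\mu=4\pi\hbar^2an_0/m$ the mean field energy and $\xi=\hbar/\sqrt{2m|\mu|}$ the healing length. In units where $\hbar=|\mu|=\ell=1$, and in a frame rotating with the condensate,
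\begin{equation}
H=\sum_{x,y}K_{xy}b_x^\dag b_y+\sum_x\Big(b_x^\dag b_x-\frac{\eps}{2}b_x^\dag b_x^\dag b_xb_x\Big).
\label{eq:H}
\end{equation}
Here $\eps=1/n_0\ell^3$, and the kinetic energy is $K(k)=2J\sum_j(1-\cos k_j)$ with $J=(\xi/\ell)^2$. We fix any $J>1/4$. Since $n_0|a|^3=\eps^2/(8\pi J)^3$, the dilute limit is $\eps\to0$. The field $\hat\psi_x=\sqrt\eps\,b_x$ starts in a coherent state of amplitude $\phi_x$, and we assume only that
\begin{equation}
|\phi_x-1|\le\eps^{2/3}|x|^2,\qquad L\ge(\ln\eps)^2 .
\label{eq:init}
\end{equation}
This includes the uniform gas, $\phi=1$, and any Thomas-Fermi cloud centered at $x=0$ whose radii exceed $\eps^{-1/3}$ sites.

The linear theory sets the clock for the decay. Mode $k$ is amplified at the rate $\lambda=\sqrt{K(2-K)}$, which is largest on the shell $K=1$. Near this shell $\lambda\approx1-(K-1)^2/2$. The depleted fraction $\eps\int\lambda^{-2}\sinh^2(\lambda t)\,d^3k/(2\pi)^3$ is therefore asymptotic at long times to
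\begin{equation}
z(t)=\frac{g\,e^{2t}}{\sqrt{1+t}},\qquad g=\frac{\sqrt\pi}{4}D\eps ,
\label{eq:z}
\end{equation}
where $D=\int\delta(K-1)\,d^3k/(2\pi)^3$. For $\ell\ll\xi$ we have $g=\sqrt{2n_0|a|^3}$, in agreement with Ref.~\cite{Yuro02}. We define $t_*$ by $z(t_*)=1$ and write $t=t_*+s$, so that $z(t)\to e^{2s}$ as $\eps\to0$.

As the gain narrows, the amplified noise approaches a monochromatic random wave \cite{Berr77}. This is the real centered Gaussian field $\Xi_x$ with covariance $\E\,\Xi_x\Xi_y=\langle e^{ik\cdot(x-y)}\rangle$, where the brackets average over $k$ with the weight $\delta(K-1)/D$. It satisfies $K\Xi=\Xi$.

\emph{Our main result is the following. Let $\eps\to0$, with $L$ and $\phi$ varying in any way allowed by Eq.~\ref{eq:init}.}

\emph{(i) The Gross-Pitaevskii equation on the infinite lattice,}
\begin{equation}
i\partial_s\Psi=K\Psi-(|\Psi|^2-1)\Psi ,
\label{eq:GP}
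\end{equation}
\emph{has a solution for all real $s$ that behaves as $\Psi=1+e^{s+i\pi/4}\,\Xi+O(e^{2s})$ for $s\to-\infty$. It is unique within the admissible class defined below.}

\emph{(ii) At time $t_*+s$, the expectation value of any product of operators $\hat\psi_x$, $\hat\psi^\dag_x$ at fixed sites converges to the average of the same product of $\Psi_x(s)$, $\bar\Psi_x(s)$. The convergence is uniform for bounded $s$.}

\emph{(iii) For the uniform gas, the fraction $1-N_0/N$ of atoms outside the zero momentum state converges to $F(z)=1-|\E\Psi_0(s)|^2$, where $z=e^{2s}$. For small $z$,}
\begin{equation}
F(z)=z+c_2z^2+O(z^3),
\label{eq:F}
\end{equation}
\emph{where $c_2$ is given by Eq.~\ref{eq:c2} and tends to $\ln3-1+\pi/\sqrt3\approx1.91$ as $\ell/\xi\to0$.}

In particular, the thermodynamic limit may be taken before the dilute limit. Statements (i) and (ii) hold for arbitrarily large $s$, where no expansion in the fluctuations is available.

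The basis of the proof is the Husimi distribution of the many-body state. This is a true probability distribution over classical fields $\psi_x$, and its moments are the antinormally ordered correlation functions. We also write $\E$ for its averages. Hopping transports the distribution classically. For $f=\psi_x^p\bar\psi_x^q$, the commutator with the on-site part of $H$ replaces $f$ by $i(p-q)[|\psi_x|^2-1-\eps(p+q+3)/2]f$. The exact equation of motion is thus \cite{Milb86}
\begin{align}
\frac{d}{dt}\E f=\E\Big[&(\cL u+\cN-2i\eps\psi)\cdot\nabla f\nonumber\\
&-\frac{\eps}{2}\sum_x\nabla_x^2f(\psi_x,i\psi_x)\Big].
\label{eq:FP}
\end{align}
We regard complex numbers as real two-vectors, and $\nabla_x^2f$ is the Hessian with respect to $\psi_x$. With $u=\psi-1=\alpha+i\beta$,
\begin{align*}
\cL u&=K\beta+i(2-K)\alpha,\\
\cN&=i(u^2+2|u|^2+|u|^2u).
\end{align*}
Eq.~\ref{eq:GP} reads $\partial_su=\cL u+\cN$ in this notation. Since all moments of the conserved atom number are finite, Eq.~\ref{eq:FP} holds for every smooth $f$ with polynomially bounded derivatives. Its diffusion term is not positive, but we shall only need its size. Two properties will matter: the term is of order $\eps$, and the whole on-site part of Eq.~\ref{eq:FP} vanishes when $f$ depends only on the moduli $|\psi_x|$.

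Below, $C$ denotes constants that depend only on $J$ unless stated otherwise, and all times $t$ are below $\ln(1/\eps)\approx2t_*$. The linear propagator $S(t)=e^{t\cL}=\cosh\lambda t+\cL\sinh(\lambda t)/\lambda$ is a convolution with $2\times2$ matrices $S_y(t)$. For $\gamma=1.05$ and sufficiently small $\kappa>0$,
\begin{align}
\sum_y|S_y(t)|e^{\kappa|y|}&\le Ce^{\gamma t},\label{eq:S1}\\
\eps\sum_y|S_y(t)|^2&\le Cz(t).\label{eq:S2}
\end{align}
On the infinite lattice, Eq.~\ref{eq:S1} follows for all $t\ge0$ by shifting the $k$ integration into a thin complex strip in which $|\mathrm{Re}\,\lambda|<1.02$. Eq.~\ref{eq:S2} follows from Parseval's identity and Laplace's method. Periodization preserves the first bound and changes the kernel by at most $Ce^{\gamma t-\kappa L/2}$, which is negligible. We also choose $\kappa$ so that $6J(e^\kappa-1)\le1/4$.

In a very large system, rare regions become nonlinear early, so no useful bound on $\max_x|u_x|$ exists. We use instead the local norms
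\begin{equation}
\|u\|_n=\Big(\sum_x\pi_x\,\E|u_x|^n\Big)^{1/n},
\end{equation}
where $\pi_x\propto e^{-\kappa|x|}$ is normalized to one. They obey H\"older's inequality and increase with $n$. A translation by $y$ multiplies them by at most $e^{\kappa|y|/n}$, so that $\|S(t)u\|_n\le Ce^{\gamma t}\|u\|_n$. Put $\sigma=\sqrt z$, and note that $3/4\le\dot\sigma/\sigma\le1$. We claim that there are constants $M$ and $\theta$, depending only on $J$, such that for every even $n$
\begin{equation}
\|u(t)\|_n\le Mn^2\sigma(t)\quad\text{whenever}\quad n^2\sigma(t)\le\theta .
\label{eq:key}
\end{equation}
This will follow from two estimates.

The first estimate has the wrong growth rate, but holds at any amplitude. Let $V=|\psi_x|^2+1-2\chi(|\psi_x|)\,\mathrm{Re}\,\psi_x$, where the smooth cutoff $0\le\chi\le1$ equals one below 2 and zero above 3. Then $|u_x|^2/9\le V\le9|u_x|^2$, $|\nabla V|\le C|u_x|$ and $|\nabla^2V|\le C$. We insert $f=V^{n/2}$ into Eq.~\ref{eq:FP}. Hopping contributes at most $CnV^{(n-1)/2}|(Ku)_x|$. The on-site terms vanish for $|\psi_x|\ge3$, and are otherwise bounded by $CnV^{n/2}+C\eps n^2V^{n/2-1}$. After averaging with $\pi_x$, H\"older's inequality shows that $Y=\|\sqrt V\|_n$ satisfies $dY^2/dt\le C(Y^2+n\eps)$. Hence, for $t\ge t'$,
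\begin{equation}
\|u(t)\|_n\le Ce^{C(t-t')}\big[\|u(t')\|_n+\sqrt{n\eps}\,\big].
\label{eq:crude}
\end{equation}

The second estimate has the correct rate, but involves a higher moment. Fix a final time $T$, set $X=S(T-t)u$, and now let $Y(t)=\|X\|_n$. For $f=|X_x|^n$, the explicit time dependence cancels the term $\cL u$ in Eq.~\ref{eq:FP}. H\"older's inequality then gives $dY^2/dt\le2YI_1+nI_2$, where
\begin{align*}
I_1&=\|S(T-t)(\cN-2i\eps\psi)\|_n,\\
I_2&=\eps\Big\|\sum_y|S_y(T-t)|^2|\psi_{x-y}|^2\Big\|_{n/2}.
\end{align*}
Integrating this differential inequality, we obtain
\begin{equation}
\|u(T)\|_n\le Y(0)+\int_0^TI_1dt+\Big(n\int_0^TI_2dt\Big)^{1/2}.
\label{eq:duh}
\end{equation}
Initially $u$ is $\phi-1$ plus complex white noise of variance $\eps$. Eqs.~\ref{eq:init}, \ref{eq:S1} and \ref{eq:S2} yield $Y(0)\le C\sqrt n\,\sigma(T)+Cn^2\eps^{2/3}e^{\gamma T}$. This is at most $Cn^2\sigma(T)$, because $T\le\ln(1/\eps)$.

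Suppose now that $\|u(t)\|_{3n}\le q\,\sigma(t)/\sigma(T)$ for all $t\le T$, with $q\le1$. Then $\|\cN\|_n\le4q^2e^{-3(T-t)/2}$, and since $\gamma<3/2$ we find $\int I_1dt\le C(q^2+\eps e^{\gamma T})$. In $I_2$ we use $|\psi|^2\le2+2|u|^2$, treating the first term with Eq.~\ref{eq:S2} and the second with Eq.~\ref{eq:S1}. This gives $I_2\le Cz(T-t)+C\eps e^{(2\gamma-3/2)(T-t)}$, so that $\int I_2dt\le Cz(T)$. Eq.~\ref{eq:duh} becomes
\begin{equation}
\|u(T)\|_n\le C_1\big[n^2\sigma(T)+q^2\big].
\label{eq:sharp}
\end{equation}

Eq.~\ref{eq:sharp} resembles the bootstrap used for classical instabilities \cite{Guo95}, except that it does not close. We close it by trading the order of the moment against time. Assume that Eq.~\ref{eq:key} holds for all even $n$ up to time $T-3$, with $M\ge1$; for $T<3$ this assumption is empty. Let $n^2\sigma(T)\le\theta$. Since $e^{9/4}>9$, we have $(3n)^2\sigma(t-3)\le n^2\sigma(t)\le\theta$ for $3\le t\le T$. Thus Eq.~\ref{eq:key} controls the moment $3n$ at time $t-3$, and Eq.~\ref{eq:crude} carries it forward to give
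\[
\|u(t)\|_{3n}\le C_2Mn^2\sigma(t),
\]
with $C_2$ independent of $M$. For $t<3$ the same bound follows from Eq.~\ref{eq:crude} and the initial state. We take $C_1,C_2\ge1$ and choose $M=2C_1$ and $\theta=(C_2M)^{-2}$. Then $q=C_2Mn^2\sigma(T)$ obeys $q\le1$ and $q^2\le n^2\sigma(T)$, so Eq.~\ref{eq:sharp} gives Eq.~\ref{eq:key} at time $T$. Induction in steps of three time units proves the claim.

We can now pass to the nonlinear stage. Fix any $s_1$. The time at which $n^2\sigma=\theta$ precedes $t_*+s_1$ by a bounded interval, which Eq.~\ref{eq:crude} bridges. Therefore
\begin{equation}
\|u(t)\|_n\le C_{n,s_1}\sigma(t),\qquad t\le t_*+s_1 .
\label{eq:mom}
\end{equation}
By Eq.~\ref{eq:FP}, the time derivatives of all local moments are bounded as well. Every sequence $\eps\to0$ thus has a subsequence along which the distributions at times $t_*+s$ converge, together with their moments, locally uniformly in $s$. The terms of order $\eps$ in Eq.~\ref{eq:FP} disappear, and the limit obeys the Liouville equation of Eq.~\ref{eq:GP} for smooth test functions of finitely many sites.

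As in other mean field limits \cite{Rouf18}, we turn this into a statement about trajectories by the superposition principle (Theorem 7.1 of Ref.~\cite{Ambr14}). Consider a weakly continuous family of probability measures on $\mathbb{R}^\infty$ that obeys a Liouville equation on a finite time interval, and suppose that each component of the velocity is integrable with respect to these measures and time. The principle states that the family consists of the one-time distributions of a random solution of the equations of motion. We apply it in the variable $e^s\in[0,e^{s_1}]$, where Eq.~\ref{eq:mom} supplies the integrability.

The result is a random solution $\Psi=1+u(s)$ of Eq.~\ref{eq:GP}. All its norms are locally bounded in $s$, and $\|u(s)\|_n\le Mn^2e^s$ for even $n$ with $n^2e^s<\theta$. We call a solution \emph{admissible} if it has these two properties for some $M$ and $\theta$, and we understand $O(e^{2s})$ in (i) in the norm $\|\cdot\|_2$. Since $\|\cN(r)\|_n=O(e^{2r})$ and $\gamma<2$, Duhamel's formula shows that $w(s)=\lim_{r\to-\infty}S(s-r)u(r)$ exists, and that
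\begin{equation}
u(s)=w(s)+\int_{-\infty}^sS(s-r)\cN(r)\,dr .
\label{eq:int}
\end{equation}

To identify $w$, we return to the quantum system with $T=t_*+s$ and $X=S(T-t)u$. Let $G(t)=\E\,e^{i\zeta\cdot X}$, where $\zeta$ is supported on finitely many sites. In this paragraph, constants may depend on $\zeta$ and $s$. If we drop $\cN-2i\eps\psi$ in Eq.~\ref{eq:FP} and set $\psi_x=1$ in the Hessian term, we obtain $\dot G=\Gamma(t)G$, with $\int_0^T|\Gamma|dt\le C$ by Eq.~\ref{eq:S2}. The solution of this equation describes a Gaussian field of mean $S(T)(\phi-1)$ and covariance
\begin{equation}
\frac{\eps}{4}\big[S(T)S(T)^{\mathsf T}+S(T-t)S(T-t)^{\mathsf T}\big],
\label{eq:cov}
\end{equation}
as is checked by differentiating and using $\cL+\cL^{\mathsf T}=\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$. By Eqs.~\ref{eq:S1} and \ref{eq:mom}, the omitted terms in $\dot G$ are bounded by
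\[
Ce^{\gamma(T-t)}[z(t)+\eps]+C\eps\,e^{2\gamma(T-t)}\sigma(t).
\]
Their integral up to $t=t_*+r$ is at most $Ce^{(2-\gamma)r}+o(1)$, because $\eps^{3/2}e^{2\gamma T}\to0$. We let first $\eps\to0$ and then $r\to-\infty$. The error vanishes, as do the mean and the second term of Eq.~\ref{eq:cov}. On the shell, $S(T)S(T)^{\mathsf T}\sim\frac12e^{2T}\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, so by Laplace's method the first term tends to $\frac12e^{2s}\langle e^{ik\cdot(x-y)}\rangle\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. Hence $w(s)$ is distributed as $e^{s+i\pi/4}\Xi$. Such a field obeys $\cL w=w$, and $w(s)=S(s-r)w(r)$ by construction. The same $\Xi$ therefore serves for all $s$, which proves the existence part of (i) for $s\le s_1$.

Uniqueness requires control of the rare sites with very high density, and this comes from local number conservation \cite{Lanf77}. Let $W_x=\sum_ye^{-\kappa|y|}|\Psi_{x+y}|^2$. The current between neighbors $x$ and $y$ is at most $J(|\Psi_x|^2+|\Psi_y|^2)$, so $|\dot W_x|\le6J(e^\kappa-1)W_x\le W_x/4$. For $n\ge4$ it follows that $\|\Psi(s)\|_n^2\le Ce^{(s-r)/4}\|\Psi(r)\|_n^2$ when $s\ge r$. Choosing $n^2e^r=\theta/2$, and using admissibility directly for $s<r$, we find for all $s$
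\begin{equation}
\|u(s)\|_n+\|u(s)\|_n^2\le C\sqrt n\,e^{s/4},
\label{eq:tail}
\end{equation}
where $C$ may depend on $M$ and $\theta$.

Now take two admissible solutions $u$ and $u'$ with the asymptotic form in (i) and the same $\Xi$. Both satisfy Eq.~\ref{eq:int} with the same $w$. Their nonlinear terms differ by at most $B|u-u'|$, where $B=C(|u|+|u'|+|u|^2+|u'|^2)$. For a positive integer $j$, Eq.~\ref{eq:tail} gives $\|B(r)\|_{2j}\le C\sqrt j\,e^{r/4}$. We iterate the difference of the two integral equations $j$ times. At each step H\"older's inequality lowers the reciprocal of the norm index by $1/2j$, and the time ordering gives
\begin{align*}
e^{-\gamma s}\|u(s)-u'(s)\|_1\le{}&\frac{(C\sqrt j\,e^{s/4})^j}{j!}\\
&\times\sup_{r\le s}e^{-\gamma r}\|u(r)-u'(r)\|_2 .
\end{align*}
The supremum is finite, and the prefactor vanishes as $j\to\infty$. Thus $u=u'$.

Any two subsequential limits can be realized with the same $\Xi$ and independently given $\Xi$ \cite{Yama71}. They must coincide, so the limit is unique and is a function of $\Xi$. This also makes different choices of $s_1$ consistent, and completes (i). Statement (ii) follows because reordering the field operators changes their expectation values only by $O(\eps)$.

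The condensate fraction is not a local quantity, and needs one more step. Translates of admissible solutions are admissible, so by uniqueness $\Psi$ depends on $\Xi$ in a translation covariant way. A stationary Gaussian field whose spectral measure has no atoms is ergodic \cite{Maru49}. Hence $\Xi$ and $\Psi$ are ergodic. Let $\psi_A$ be the average of $\psi_x$ over a cube $A$. For the uniform gas, translation invariance and convexity give
\[
|\E\psi_0|^2\le N_0/N+\eps/L^3\le\E|\psi_A|^2 .
\]
We let $\eps\to0$ and then enlarge $A$. By the mean ergodic theorem both sides tend to $|\E\Psi_0|^2$, which proves the first part of (iii). Number conservation gives $\E|\Psi_0|^2=1$, so $F$ is the variance of $u_0$.

For a quantitative decay law, we insert Eq.~\ref{eq:int} repeatedly into itself. In every norm this gives $u=\sum_{j=1}^4e^{js}u^{(j)}+O(e^{5s})$, where $u^{(j)}=\alpha_j+i\beta_j$ is homogeneous of degree $j$ in $\Xi$. Here $u^{(1)}=e^{i\pi/4}\Xi$, and for $j\ge2$, $(j-\cL)u^{(j)}$ equals the part of $\cN$ of order $j$. Odd moments of $\Xi$ vanish, so Eq.~\ref{eq:F} holds with
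\[
c_2=\mathrm{Var}\,u^{(2)}+\sqrt2\,\E\,\Xi(\alpha_3+\beta_3).
\]
At second order $\cN=(2i-1)\Xi^2$, and the solution is $\alpha_2=P(K)\,\Xi^2$, $\beta_2=Q(K)\,\Xi^2$ with
\[
P=\frac{2(K-1)}{(K-1)^2+3},\qquad Q=\frac{K+2}{(K-1)^2+3}.
\]
At third order we add the real and imaginary parts of the equation, multiply by $\Xi$ and average, using $K\Xi=\Xi$. Since $\mathrm{Re}\,\cN+\mathrm{Im}\,\cN=2\alpha^2+(\alpha-\beta)^2+(\alpha-\beta)|u|^2$ and $\alpha_1=\beta_1$, this gives $\E\,\Xi(\alpha_3+\beta_3)=\sqrt2\,\E\,\Xi^2\alpha_2$. Wick's theorem and $P(0)=-1/2$ then yield
\begin{equation}
c_2=-1+4\langle P\rangle+2\langle P^2+Q^2\rangle .
\label{eq:c2}
\end{equation}
The functions are evaluated at $K(k+k')$ and averaged over independent $k$ and $k'$ on the shell. For $\ell\ll\xi$ the shell is a sphere, and $K(k+k')$ is uniformly distributed on $[0,4]$. Then $4\langle P\rangle=\ln3$. Using $P^2+Q^2=4/[(K-1)^2+3]-dQ/dK$ and $Q(0)=Q(4)$, we find $2\langle P^2+Q^2\rangle=\pi/\sqrt3$. This completes the proof.

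The correction is positive, although a falling condensate density by itself would lower the gain. Its largest part, $\pi z^2/\sqrt3$, is a halo of atoms produced by the mixing of two amplified waves. The halo extends to the momentum $2\hbar/\xi$, beyond the edge of the unstable band at $\sqrt2\hbar/\xi$, and could be sought in the momentum distribution.

Experiments usually start from a repulsive gas, with a scattering length $\rho|a|$. For the uniform gas we may use its Bogoliubov vacuum as the initial state. The Husimi distribution is again Gaussian, with quadrature variances $\eps(1+\eta_k^{\pm1})/4$ for $k\ne0$, where $\eta_k^2=K/(K+2\rho)$. Since $1/\eta_k$ is integrable, the bounds on $Y(0)$ and $\|u(0)\|_n$ are unchanged up to constants. The only effect on the limit is to multiply $g$ by $(\eta_k+1/\eta_k)/2$ on the shell, which equals $(1+\rho)/\sqrt{1+2\rho}$.

We can now compare the time scales of local and global decay. Let $t_\delta$ be the first time at which the depleted fraction of the uniform gas reaches a small, fixed value $\delta$. At early times this fraction is at most $\E|u_0|^2\le Cz(t)$ by Eq.~\ref{eq:mom}, and afterwards it converges uniformly to $F$. Therefore $z(t_\delta)=\delta-c_2\delta^2+O(\delta^3)+o(1)$, or in physical units
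\begin{equation}
\frac{2|\mu|t_\delta}{\hbar}=\ln\frac{\delta}{g}+\frac12\ln\Big(\frac12\ln\frac1g\Big)-c_2\delta+O(\delta^2)+o(1).
\label{eq:time}
\end{equation}
The last term vanishes in the dilute limit, uniformly in the volume.

By (ii), the center of a Thomas-Fermi cloud of radius $R\ge\ell^2n_0^{1/3}$ follows the same evolution as the uniform gas. Its mean density stays at $n_0$, while its first order coherence, averaged over many healing lengths, falls to $1-F(z)$. The time for global collapse is of order $(R/\xi)\hbar/|\mu|$ \cite{Kaga97,Chin03}. For these clouds it grows at least as fast as $\eps^{-1/3}$, whereas Eq.~\ref{eq:time} grows only logarithmically. This establishes, for the Hamiltonian of Eq.~\ref{eq:H}, the precedence of local decay that was inferred in Ref.~\cite{Chin03}.

The limits of these results should be kept in mind. The lattice spacing is arbitrary but fixed, and we send it to zero only in the coefficients $g$ and $c_2$. Inelastic loss is not included. The function $F$ is determined for all $z$, but we have evaluated it only for small $z$, and so have not obtained the $1/e$ lifetime. We have also not proved a rate of convergence. For a sodium condensate with $n_0=3\times10^{14}$~cm$^{-3}$ and $|a|=1$~nm, the size condition with $\ell=\xi$ is only $R\gtrsim1$~$\mu$m, but $\ln(1/g)\approx7$, and corrections to the dilute limit may be appreciable.

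In conclusion, we have shown that quantum fluctuations drive a dilute attractive condensate of arbitrarily large volume onto a unique nonlinear evolution, seeded by a monochromatic random wave. A finite fraction of the atoms leaves the condensate after a logarithmic delay, and mode coupling initially speeds up this loss. In large clouds it occurs before any global compression.

\end{document}
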